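\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{int}}
\newcommand{\cH}{\check{H}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Regular blocks and Conley index of isolated invariant sets of surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy Conley indices of all isolated invariant sets of homeomorphisms between open subsets of a surface. This removes two hypotheses, continuous time and connectedness, from Barge's classification for isolated invariant continua of flows. We show that every isolated invariant set $K$ has finite first Betti number and a basis of isolating blocks with the same first cohomology as $K$. If $K$ is connected, its index is induced by a homeomorphism of such a block, and it acts on a space given by the same formula as for flows. In general the index is the wedge of an attracting part, a repelling part and an endomorphism of a free group, and all such wedges occur. The endomorphism can be taken to be an automorphism unless the dynamics on the space of components of $K$ has positive entropy. For flows, we express the index of any isolated invariant set as a wedge over its components and show that the cohomology ring determines it.
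\end{abstract}

\noindent\textit{2020 MSC:} 37B30, 37E30, 37E35, 37B40

\section{Introduction}

This paper is about the Conley index in dimension two. Throughout, $M$ is a connected $2$-manifold without boundary, possibly noncompact or nonorientable, and $f:U\to f(U)$ is a homeomorphism between open subsets of $M$. As in \cite{HLR}, we call $f$ a \emph{local homeomorphism}. The letter $K$ denotes a compact isolated invariant set with $\emptyset\neq K\neq M$.

Barge \cite[Theorem~16]{B}, extending the planar result of \cite{BS}, computed the Conley index of an isolated invariant \emph{continuum} of a \emph{flow} on $M$ from its first Betti number and an initial section of its unstable manifold. His proof uses isolating blocks with the shape of $K$, which had been studied for flows on $3$-manifolds in \cite{E,GW}. For homeomorphisms, isolated fixed points in the plane were analysed by Le Calvez and Yoccoz \cite{LY}, Franks \cite{F}, and Ruiz del Portal and Salazar \cite{RS1}; see \cite{RS2} for the fixed point index of planar sets isolated by unions of disks. Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR} studied the homological index of acyclic continua. Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS} described, in any dimension, the first cohomological index over a field of a set with finitely many components. They also gave an eigenvalue condition which forces infinitely many components, and noted that this case is poorly understood. We work with the homotopy index and make no assumption on $K$. From these papers we borrow the use of exit sets lying in the boundary of a block and of the map induced on their components.

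In Section~\ref{sec:blocks} we prove that the first Betti number of $K$ is always finite (Theorem~\ref{finite}) and we split off the attracting and repelling parts of $K$. Section~\ref{sec:index} contains the existence of regular blocks (Theorem~\ref{regular}) and the classification. When $K$ has finitely many components, the index is induced by a homeomorphism of a regular block (Theorem~\ref{geometric}). This gives Barge's formula for homeomorphisms (Theorem~\ref{main}), of which his theorem is the case of time-one maps. Theorem~\ref{list} is the exact list of the indices which occur in $M$, both for continua and for arbitrary compacta. The second list contains noninvertible indices, which flows do not have. In Section~\ref{sec:invertible} we prove that these require positive entropy on the space of components of $K$ (Theorem~\ref{dichotomy}). Section~\ref{sec:applications} applies the results to arbitrary isolated invariant sets of flows (Theorem~\ref{flows} and Corollary~\ref{ring}) and to continua without periodic points.

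We now fix the terminology. A \emph{subsurface} is a compact $2$-manifold contained in $M$ and different from $M$. It may be disconnected, and each of its components has nonempty boundary. Every proper compact subset of $M$ has a basis of subsurface neighborhoods. We use \v Cech cohomology $\cH^*$, and its version with compact supports $\cH^*_c$, with $\mathbb Z_2$ coefficients, and we write $\beta_1(Y)=\dim\cH^1(Y)$. Recall that $\cH^2(Y)=0$ for every compact $Y\subsetneq M$. A continuum is \emph{orientable} if it has an orientable neighborhood. Our references for cohomology and for the topology of surfaces are \cite{Sp} and \cite{Mo}. By convention $P/\emptyset=P\sqcup\{*\}$.

An \emph{isolating neighborhood} of $K$ is a compact neighborhood $N\subset U\cap f(U)$ of $K$ in which $K$ is the largest invariant set. We call $K$ an \emph{attractor} if $N$ can be chosen with $f(N)\subset\Int N$, and a \emph{repeller} if it is an attractor of $f^{-1}$. Two endomorphisms $F$ and $F'$ in a category are \emph{shift equivalent} if there are morphisms $a,b$ and $n\geq0$ with $aF=F'a$, $bF'=Fb$, $ba=F^n$ and $ab=(F')^n$.

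Let $(X,*)$ be a compact metrizable space such that $X-\{*\}$ contains, as an open subset, a neighborhood of $K$ in $M$. An \emph{index map} for $K$ is a continuous map $F:X\to X$ which equals $f$ near $K$, is constantly $*$ near $*$, and has no full orbit in $X-\{*\}$ other than those in $K$. We use the discrete Conley index \cite{FR,Sz} in the following form.

\begin{theorem}[Franks and Richeson \cite{FR}]\label{FR}
Index maps exist, and any two index maps for $K$ are shift equivalent through continuous pointed maps.
\end{theorem}

In \cite{FR} this is proved for the maps defined by filtration pairs, for a continuous map of any locally compact metric space. The form above follows. Indeed, a small filtration pair for $f$ is also one for $F$; so is $(X,L)$, where $L$ is the closure of a small open neighborhood of $*$; and $F$ factors through $X/L$.

The \emph{Conley index} $h(f,K)$ is the shift equivalence class of $F$ in the pointed homotopy category. It depends only on the germ of $f$ at $K$, and the index of a disjoint union is the wedge of the indices. The \emph{unstable manifold} $W^u(K)$, with the intrinsic topology of Robbin and Salamon \cite{RoSa}, is the inverse limit of $F:X\to X$ with the base point removed. It contains $K$ as the set of points whose forward orbit does not tend to the base point. By Theorem~\ref{FR}, the pair $(W^u(K),K)$ does not depend on $F$. By continuity of \v Cech cohomology,
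\begin{equation}\label{limit}
\cH^*_c(W^u(K))\cong\varinjlim\big(\cH^*(X,*),F^*\big).
\end{equation}

\section{Isolating blocks for surface homeomorphisms}\label{sec:blocks}

In this section we construct isolating blocks and obtain two restrictions on the topology of $K$. An \emph{isolating block} is an isolating neighborhood $N$ such that $f^{-1}(N)\cap N\cap f(N)\subset\Int N$. Blocks are known to exist, but we need a construction which lets us control their cohomology.

\begin{lemma}\label{blocks}
Let $P$ be a subsurface which is an isolating neighborhood of $K$. There are neighborhoods $P_0\subset\dots\subset P_m$ of $K$, each obtained from $P$ by removing a boundary collar, such that
\[
Y=\{x\mid f^k(x)\in P_{|k|}\text{ for }|k|\leq m\}
\]
is an isolating block of $K$. Every sufficiently small compact neighborhood of $Y$ is also an isolating block of $K$.
\end{lemma}

\begin{proof}
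Choose $P_0$ first. By compactness there is $m\geq1$ such that no $x\in\partial P_0$ has $f^k(x)\in P$ for all $|k|\leq m$. Choose the other sets with $P_{k-1}\subset\Int P_k$. Suppose that $f^{-1}(x)$, $x$ and $f(x)$ lie in $Y$. For $1\leq k\leq m$ we have
\[
f^{\pm k}(x)=f^{\pm(k-1)}(f^{\pm1}(x))\in P_{k-1}\subset\Int P_k,
\]
and $x\in\Int P_0$ by the choice of $m$. Hence $x\in\Int Y$, and $Y$ is a block. If $Y'$ is a small compact neighborhood of $Y$, compactness gives $f^{-1}(Y')\cap Y'\cap f(Y')\subset\Int Y$, which proves the last assertion.
\end{proof}

Thus $K$ has a basis of \emph{isolating block manifolds}, by which we mean isolating blocks that are subsurfaces and whose components all meet $K$. For such an $N$, the compact sets $\partial N\cap f(N)$ and $\partial N\cap f^{-1}(N)$ are disjoint. We can therefore choose an \emph{exit set}: a finite union $\ell\subset\partial N$ of disjoint arcs and circles such that
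\begin{equation}\label{exit}
f(N)\cap\partial N\subset\Int_{\partial N}\ell,\qquad f(\ell)\cap N=\emptyset.
\end{equation}
Put $B=N\cap f^{-1}(N)$, and let $C$ be an open and closed subset of $B$ containing $K$. Define $F_C:N/\ell\to N/\ell$ to be $f$ on $C$ and $*$ elsewhere. By \eqref{exit}, $C$ misses $\ell$ and its frontier in $N$ is mapped into $\ell$. Hence $F_C$ is an index map (compare \cite[Section~3.3]{HLR}).

\begin{theorem}\label{finite}
If $N$ is an isolating block manifold of $K$ with $b$ boundary circles, then $\beta_1(K)\leq\beta_1(N)+b$. In particular, $\beta_1(K)$ is finite.
\end{theorem}

\begin{proof}
For $k\geq1$ put
\[
N_k=\{x\mid f^j(x)\in N\text{ for }0\leq j\leq k\},\qquad D_k=\{x\in N_k\mid f^k(x)\in\partial N\}.
\]
If $x\in N_k-D_k$, then $f^j(x)\in\Int N$ for $1\leq j\leq k$, because $N$ is a block. So $O=N_k-D_k$ is open in $N$, and strong excision gives $\cH^1(N,N-O)\cong\cH^1(N_k,D_k)$. Consequently every class of $\cH^1(N_k)$ which vanishes on $D_k$ extends to $N$. Since $D_k$ embeds in $\partial N$, we have $\beta_1(D_k)\leq b$, and thus $\beta_1(N_k)\leq\beta_1(N)+b$. Finally, $K$ is the intersection of the decreasing sets $f^k(N_{2k})$, so the bound passes to $K$ by continuity.
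\end{proof}

By the next lemma, $\cH^1(K)$ is carried by finitely many components of $K$.

\begin{lemma}\label{components}
Let $(Y,Y')$ be a compact metric pair with $\cH^q(Y,Y')$ finite dimensional. Then restriction is an isomorphism $\cH^q(Y,Y')\cong\bigoplus_Z\cH^q(Z,Z\cap Y')$, where $Z$ ranges over the components of $Y$.
\end{lemma}

\begin{proof}
Write $H(A)=\cH^q(A,A\cap Y')$. This is additive over finite clopen partitions. Take such a partition of $Y$ with the largest possible number of members satisfying $H(A)\neq0$. If $A$ is one of these members and $A'\subset A$ is clopen, exactly one of $H(A')$ and $H(A-A')$ is nonzero. So the sets $A'$ with $H(A')\neq0$ form an ultrafilter of clopen sets, whose intersection is a component $Z_A$. A component is the intersection of its clopen neighborhoods. By continuity, $H(A)\cong H(Z_A)$, and $H(Z)=0$ for every component which is not one of the $Z_A$.
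\end{proof}

\begin{remark}\label{wedge}
Let $P$ be a connected subsurface and $T\subset\partial P$ a compact set with finitely many components, with $\emptyset\neq T\neq\partial P$. Triangulate the pair. Starting from a boundary edge outside $T$, we can collapse $P$ onto a graph containing $T$. So $P/T$ has the homotopy type of a wedge of $-\chi(P,T)$ circles.
\end{remark}

\begin{proposition}\label{split}
Let $N$ be an isolating block manifold with exit set $\ell$. Let $A$ be the union of the components of $N$ which miss $\ell$, and $R$ the union of those whose boundary lies in $\ell$. Then
\[
K_a=K\cap A,\qquad K_r=K\cap R,\qquad K_s=K-(A\cup R)
\]
are isolated invariant sets, possibly empty. The set $K_a$ is an attractor, $K_r$ is a repeller, and each component of $A\cup R$ contains exactly one component of $K$. The index of $K_s$ is represented by a self-map of a finite wedge of circles.
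\end{proposition}

\begin{proof}
Call a component $P'$ of $N$ a predecessor of a component $P$ if $f(P')$ meets $P$. Every $P$ has a predecessor, since it meets $K$. Suppose $P\subset A$. Then $f(N)$ misses $\partial P$, so each predecessor satisfies $f(P')\subset\Int P$. By \eqref{exit} this gives $P'\subset A$, and it shows that different components of $A$ have no common predecessor. By counting, each component of $A$ has exactly one predecessor, and this defines a permutation of the components of $A$.

Hence $f(A)\subset\Int A$ and $f(N-A)\cap A=\emptyset$. So $K_a=\bigcap_{k\geq0}f^k(A)$ is an attractor, and it meets each component of $A$ in a nested intersection of continua. The same argument with $f^{-1}$ applies to $R$. Finally, $N-(A\cup R)$ is a block of $K_s$, and Remark~\ref{wedge} applies to each of its components.
\end{proof}

\section{Regular blocks and the classification of the index}\label{sec:index}

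In this section we find blocks without superfluous cohomology and use them to compute the index. A set with infinitely many components cannot have the shape of a subsurface, so in general one can only ask for the following.

\begin{definition}
A compact set $Y\supset K$ is \emph{tight} if the restriction $\cH^1(Y)\to\cH^1(K)$ is an isomorphism. A \emph{regular block} is a tight isolating block manifold.
\end{definition}

When $K$ is connected, its inclusion in a regular block induces isomorphisms in all degrees. It is then a shape equivalence, by a theorem of S\'anchez-Gabites quoted as \cite[Theorem~2]{B}. This is the meaning of regularity in \cite{B}.

\begin{lemma}\label{neighborhoods}
A compact set $Y\subsetneq M$ with $\beta_1(Y)<\infty$ has a basis of subsurface neighborhoods $P$ such that $H^1(P)\to\cH^1(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
By continuity, the restriction is onto for every $P$ inside a sufficiently small neighborhood of $Y$. Among these $P$ choose one with $\beta_1(P)$ minimal. Since $H^2(P)=0$, we have $\cH^2(P,Y)=0$. By the duality $\cH^q(P,Y)\cong H_{2-q}(P-Y,\partial P)$, every component of $P-Y$ meets $\partial P$. Any circle in $P-Y$ can thus be joined to $\partial P$ by a band, so $H_1(P-Y,\partial P)$ is generated by properly embedded arcs.

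If the restriction were not injective, one of these arcs would be nonzero in $H_1(P,\partial P)$, hence nonseparating. Removing a thin strip around it would give a smaller neighborhood of $Y$ with smaller $\beta_1$.
\end{proof}

\begin{theorem}\label{regular}
Every isolated invariant set of a local homeomorphism of a surface has a basis of regular blocks.
\end{theorem}

\begin{proof}
By Theorem~\ref{finite} and Lemma~\ref{neighborhoods}, $K$ has a tight subsurface neighborhood $P^*$. We claim that the intersection of two tight subsets $Y,Y'$ of $P^*$ is tight. Since $\cH^2(Y\cup Y')=0$, the Mayer--Vietoris map $\cH^1(Y)\oplus\cH^1(Y')\to\cH^1(Y\cap Y')$ is onto. Both summands are images of $H^1(P^*)$, so $H^1(P^*)\to\cH^1(Y\cap Y')$ is onto. Its composition with the restriction to $K$ is an isomorphism, and the claim follows. Also, $f$ and $f^{-1}$ preserve tightness wherever they are defined.

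Take an arbitrarily small tight subsurface $P$ which isolates $K$ and satisfies $f^{-1}(P)\cup P\cup f(P)\subset\Int P^*$. The sets $P_k$ of Lemma~\ref{blocks} are tight. The block $Y$ is the intersection of the two sets
\[
P_0\cap f^{\pm1}\big(P_1\cap f^{\pm1}(P_2\cap\cdots\cap f^{\pm1}(P_m))\big),
\]
so it is tight by repeated use of the claim. By Lemma~\ref{neighborhoods}, $Y$ has small tight subsurface neighborhoods, and they are blocks by Lemma~\ref{blocks}. It remains to discard their components which miss $K$.
\end{proof}

We say that a regular block $N$ with an exit set $\ell$ is \emph{prepared} if
\begin{enumerate}
\item[1.] $f(\partial N)$ and $\partial N$ meet transversally in finitely many points,
\item[2.] $B=N\cap f^{-1}(N)$ is tight, and
\item[3.] no component of $N$ contains two components of $K$ with $\cH^1\neq0$.
\end{enumerate}
Every small regular block becomes prepared after a modification of $f$ away from $K$. Indeed, condition 3 holds for small $N$ by Lemma~\ref{components}. By general position for curves in a surface, condition 1 is obtained by composing $f$ with a homeomorphism close to the identity and supported near $f(\partial N)$. This preserves \eqref{exit}. It also preserves the largest invariant set in $N$, which stays inside a neighborhood of $K$ where $f$ is unchanged. Finally, $N\cup f^{-1}(N)\subset P^*$ still holds, so the claim above gives condition 2. All the objects we compute depend only on the germ of $f$ at $K$, and we make this modification without further mention.

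In a prepared block, $B$ and $f(B)$ are tight subsurfaces. The frontier of $B$ in $N$ is the properly embedded $1$-manifold $\Gamma=N\cap f^{-1}(\partial N)$, and $f(\Gamma)\subset\ell$. The components of $\Gamma$ contained in a component of $B$ are its \emph{sides}.

\begin{lemma}\label{pockets}
Let $N$ be prepared, $N'$ a union of components of $N$, and $C$ a union of components of $B$. Suppose that $C$ and $f(C)$ lie in $N'$ and that both inclusions induce isomorphisms in cohomology. Put $\ell'=\ell\cap N'$.
\begin{enumerate}
\item[a)] Each component $E$ of $\overline{N'-C}$ meets $C$ in a single side, onto which it deformation retracts. Let $\rho:N'\to C$ be the resulting retraction.
\item[b)] The map $f\rho:(N',\ell')\to(N',\ell')$ is homotopic, as a map of pairs, to a map $g$ which is a homeomorphism of $N'$ and equals $f$ near $K\cap C$.
\item[c)] Let $\sigma$ be the self-map of the set of components of $\ell'$ induced by $g$. If $\ell_1$ is a union of cycles of $\sigma$, then $g:\ell_1\to\ell_1$ is a homotopy equivalence.
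\end{enumerate}
\end{lemma}

\begin{proof}
Excision gives $H^*(E,E\cap C)=0$. So $\gamma=E\cap C$ is connected. If $\gamma$ is an arc, $E$ is a disk bounded by $\gamma$ and an arc of $\partial N$. If $\gamma$ is a circle, $E$ is an annulus bounded by $\gamma$ and a circle of $\partial N$. This proves a).

Push each $E$ across $\gamma$ into a thin bigon or annulus of $C-K$ adjacent to $\gamma$. We obtain an isotopy of embeddings $\alpha_t:N'\to N'$ with $\alpha_0=\mathrm{id}$ and $\alpha_1(N')=C$. It is fixed on $C\cap\partial N$ and near $K\cap C$, and $\alpha_t(E\cap\partial N)\subset E$ for all $t$. The same argument gives an isotopy $\alpha'_t$ for $f(C)$ in place of $C$. Define
\[
g=(\alpha_1')^{-1}\circ f\circ\alpha_1 .
\]
This is a homeomorphism of $N'$ equal to $f$ near $K\cap C$. The maps $\rho\alpha_t$ join $\rho$ to $\alpha_1$ and send $\ell'$ into $\Gamma\cap C$. The maps $\alpha'_t(\alpha'_1)^{-1}$ join $(\alpha_1')^{-1}$ to the inclusion of $f(C)$, and they fix $f(\Gamma\cap C)=f(C)\cap\partial N\subset\ell'$. This proves b).

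Since $g$ is a homeomorphism of $\partial N'$, a cycle of $\sigma$ consists either of arcs or of circles mapped homeomorphically onto one another. This proves c).
\end{proof}

\begin{theorem}\label{geometric}
Suppose that $K$ has finitely many components. Then for every sufficiently small regular block $N$ there are a homeomorphism $g:N\to N$, equal to $f$ near $K$, and a compact set $T=g(T)\subset\partial N$ with finitely many components, such that $h(f,K)$ is the class of the homeomorphism of $N/T$ induced by $g$.
\end{theorem}

\begin{proof}
We use only that $N$ is prepared and that each of its components contains exactly one component of $K$. Let $C$ be the union of the components of $B$ which meet $K$. The inclusions of $K$ in $N$, $C$ and $f(C)$ induce isomorphisms in cohomology, so Lemma~\ref{pockets} applies with $N'=N$. The index map $F_C$ is induced by $f\rho$. It is therefore homotopic to the self-map of $N/\ell$ induced by $g$.

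Let $\ell_0$ be the union of all the cycles of $\sigma$, and take $n$ with $g^n(\ell)\subset\ell_0$. The maps $\mathrm{id}:(N,\ell_0)\to(N,\ell)$ and $g^n:(N,\ell)\to(N,\ell_0)$ form a shift equivalence. Put $T=\bigcap_{k\geq0}g^k(\ell_0)$, so that $g(T)=T$. Each component of $\ell_0$ contains exactly one component of $g^k(\ell_0)$. Hence $T$ contains the circles of $\ell_0$ and meets each arc of $\ell_0$ in a point or an arc. The projection $N/T\to N/\ell_0$ is thus a homotopy equivalence, and it commutes with $g$.
\end{proof}

For a continuum, the homotopy type of $T$ can be read from the truncated unstable manifold $W^u(K)-K$.

\begin{theorem}\label{main}
Let $K$ be an isolated invariant continuum of a local homeomorphism of a surface. The numbers
\[
u=\dim\cH^1_c(W^u(K)-K),\qquad u_c=u-\dim\cH^2_c(W^u(K)-K)
\]
are finite, and $h(f,K)$ is represented by a pointed homotopy self-equivalence of the following space $X(K)$.
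\begin{enumerate}
\item[i)] If $K$ is neither an attractor nor a repeller, $X(K)$ is a wedge of $\beta_1(K)+u_c-1$ circles.
\item[ii)] If $K$ is an attractor, $X(K)$ is the disjoint union of the base point and a wedge of $\beta_1(K)$ circles.
\item[iii)] If $K$ is a repeller, $X(K)$ is the wedge of $u-1$ circles and the closed surface of Euler characteristic $1-\beta_1(K)+u$ which is orientable exactly when $K$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$, $g$ and $T$ as in the previous proof. That proof and \eqref{limit} identify $\cH^*_c(W^u(K))$ with $H^*(N,T)$. Since $F_C=g=f$ on $K$, the restriction $\cH^*_c(W^u(K))\to\cH^*(K)$ becomes the natural map $H^*(N,T)\to H^*(N)\cong\cH^*(K)$. Compare the exact sequence of $(N,T)$ with
\[
\cdots\to\cH^q_c(W^u(K))\to\cH^q(K)\to\cH^{q+1}_c(W^u(K)-K)\to\cdots .
\]
We get $\dim\cH^{q+1}_c(W^u(K)-K)=\dim H^q(T)$. So $T$ has $u$ components, of which $u_c$ are contractible.

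If $T=\emptyset$, then $\ell=\emptyset$ and $K$ is an attractor by Proposition~\ref{split}. If $T=\partial N$, then $\ell=\partial N$ and $K$ is a repeller. Conversely, an attractor has $W^u(K)=K$, so $H^0(N,T)\neq0$ and $T=\emptyset$. For a repeller $W^u(K)$ is a $2$-manifold, so $H^2(N,T)\neq0$ and $T=\partial N$.

It remains to identify $N/T$. Case i) follows from Remark~\ref{wedge}, because $\chi(N,T)=1-\beta_1(K)-u_c$. Case ii) is clear. In case iii), cap the $u$ boundary circles of $N$ to get a closed surface $\Sigma$, with $\chi(\Sigma)=1-\beta_1(K)+u$. Then $N/\partial N$ is $\Sigma$ with $u$ points identified, which has the stated homotopy type. By tightness and continuity, the class $w_1(N)$ vanishes if and only if it vanishes on some neighborhood of $K$. So $\Sigma$ is orientable if and only if $K$ is.
\end{proof}

\begin{remark}
Let $f$ be the time-one map of a flow for which $K$ is isolated. Then $h(f,K)$ is the class of the identity of the classical index $h(K)$, and $W^u(K)-K\cong S\times\mathbb R$ for an initial section $S$. So $u$ and $u_c$ are the numbers used in \cite{B}. Shift equivalent homotopy equivalences act on homotopy equivalent spaces, and we recover \cite[Theorem~16]{B}.
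\end{remark}

We can now give the complete list of indices.

\begin{theorem}\label{list}
Fix a surface $M$ and consider all its local homeomorphisms.
\begin{enumerate}
\item[i)] The indices of isolated invariant sets with finitely many components are exactly the classes of the maps $P/T\to P/T$ induced by a homeomorphism $g$ of a subsurface $P$, where $T=g(T)\subset\partial P$ is compact with finitely many components. For continua the same holds with $P$ connected.
\item[ii)] The indices of arbitrary isolated invariant sets are exactly the classes of the self-maps $a\vee r\vee\Phi$ of
\[
(A\sqcup\{*\})\vee(R/\partial R)\vee\textstyle\bigvee_{i=1}^kS^1 ,
\]
where $A$ and $R$ are disjoint subsurfaces, possibly empty, $a$ and $r$ are induced by homeomorphisms of $A$ and $R$, and $\Phi$ is any pointed map.
\end{enumerate}
\end{theorem}

\begin{proof}
Every index has the stated form. In i) this is Theorem~\ref{geometric}. In ii), apply Proposition~\ref{split} to a prepared block, and then the proof of Theorem~\ref{geometric} to the prepared blocks $A$ of $K_a$ and $R$ of $K_r$.

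To realize $(P,T,g)$, let $\ell$ be a closed regular neighborhood of $T$ in $\partial P$. After an isotopy of $g$ relative to $T$, we may assume $g(\ell)\subset\Int_{\partial P}\ell$. Choose a continuous $\lambda:\partial P\to[1/2,2]$ equal to $2$ on $\ell$ and to $1/2$ outside $g^{-1}(\Int_{\partial P}\ell)$. Extend $g$ to an exterior collar $\partial P\times[0,\infty)$ by
\[
f(\theta,s)=(g(\theta),\lambda(\theta)s).
\]
Let $s>0$. If the $g$-orbit of $\theta$ meets $\ell$, the second coordinate of $f^n(\theta,s)$ tends to infinity as $n\to+\infty$. Otherwise it does so as $n\to-\infty$. Hence $N=P\cup(\partial P\times[0,1])$ isolates $P$, and $\ell\times\{1\}$ satisfies \eqref{exit}. On the collar, the index map $F_B$ is induced by $(\theta,s)\mapsto(g(\theta),\min\{1,\lambda(\theta)s\})$. Linear interpolation deforms this to $(\theta,s)\mapsto(g(\theta),s)$ through maps of pairs. So the index is the class of $g$ on $P/\ell$, or equivalently on $P/T$. This proves i) and realizes $a$ and $r$.

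We realize $\Phi$ by Smale's horseshoe construction, in a disk disjoint from $A\cup R$. We may assume $k\geq1$. Write the image under $\Phi$ of the $i$-th generator as a nonempty word $w_i$, not necessarily reduced. Take disjoint squares $Q_1,\dots,Q_k$. For the successive letters of $w_i$ choose, from left to right, disjoint vertical strips in $Q_i$ which miss its vertical sides. If a letter is the $j$-th generator with exponent $\pm1$, map its strip onto a horizontal strip of $Q_j$ by an affine map whose linear part is diagonal with both entries of that sign. Take the horizontal strips pairwise disjoint and away from the horizontal sides.

This map extends to a local homeomorphism $f$ for which the union $V$ of the vertical strips is an isolating neighborhood. Collapse the vertical sides of all the squares to a point. The map equal to $f$ on $V$ and to $*$ elsewhere is an index map, and it represents $\Phi$.
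\end{proof}

\begin{remark}\label{sharp}
The invertibility asserted in Theorem~\ref{main} fails if we drop connectedness, injectivity or the restriction on the dimension. Examples are, respectively, the horseshoe realizing a circle map of degree $2$, the unit circle for $z\mapsto z^2$, and the dyadic solenoid attractor in $\mathbb R^3$. In each case the limit \eqref{limit} with integer coefficients contains $\mathbb Z[1/2]$. So the index is not represented by a homotopy self-equivalence of a finite complex.
\end{remark}

\section{Invertibility of the index}\label{sec:invertible}

The index is invertible for flows and for continua. In both cases $f$ acts trivially on the space of components of $K$, which is compact, metrizable and totally disconnected. In this section we show that a much weaker condition on this action is enough.

\begin{theorem}\label{dichotomy}
Suppose that the homeomorphism induced by $f$ on the space of components of $K$ has zero topological entropy. Then the map $\Phi$ in Theorem~\ref{list}~ii) can be chosen to be a homotopy equivalence. In particular, this holds if $K$ has countably many components.
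\end{theorem}

The proof follows the way in which paths with ends in $\ell$ are cut and stretched by $f$. Take a prepared block $N$. By Proposition~\ref{split} we may assume $K=K_s$, so that $N/\ell$ is homotopy equivalent to a wedge of circles. Put $G=\pi_1(N/\ell,*)$, a free group of finite rank, and denote by $\Phi$ the endomorphism of $G$ induced by $F_B$.

Let $N'$ be the union of the components of $N$ which contain a component of $K$ with $\cH^1\neq0$, and define $C\subset B$ in the same way. These components of $K$ are permuted by $f$. By tightness and Lemma~\ref{components}, all the other components of $N$ and $B$ are disks, and Lemma~\ref{pockets} applies to $N'$ and $C$.

Let $\wt N$ be the disjoint union of the universal covers of the components of $N$, and let $\wt B$, $\wt\Gamma$, $\wt\ell$ denote the preimages of $B$, $\Gamma$, $\ell$. We call the components of $\wt B$ \emph{pieces}. They are simply connected, so we can fix a lift $\wt f:\wt B\to\wt N$ of $f$. Each component of $\wt N$ contains at most one piece over $C$.

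A \emph{crossing} is an ordered pair $\tau=(e,e')$ of components of $\wt\ell$, its \emph{ends}, lying in the same component of $\wt N$. It is \emph{nontrivial} if $e\neq e'$. A path from $e$ to $e'$ projects to a well defined element $[\tau]\in G$, and these elements generate $G$.

The $1$-manifold $\wt\Gamma$ cuts each component of $\wt N$ into regions whose dual graph is a tree. The ends of $\tau$ lie outside $\wt B$. The geodesic of the tree from $e$ to $e'$ goes through finitely many different pieces. It enters each such piece $\wt Q$ by a side $s$ and leaves by another side $s'$. We call $p=(\wt Q,s,s')$ a \emph{passage} of $\tau$, and we write $\wt f(p)$ for the crossing whose ends contain $\wt f(s)$ and $\wt f(s')$. If $p_1,\dots,p_m$ are the successive passages of $\tau$, a path which follows the geodesic shows that
\begin{equation}\label{product}
\Phi[\tau]=[\wt f(p_1)]\cdots[\wt f(p_m)].
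\end{equation}

A crossing $\tau$ has at most one passage $p$ over $C$. If there is one, we put $c\tau=\wt f(p)$. Any other passage lies over a disk component of $B$, and its \emph{type} is that disk together with the unordered pair of sides used. There are finitely many types. For each type $v$ fix a passage $p_v$ of that type, with piece $\wt Q_v$ over a disk $Q_v$, and put $\tau_v=\wt f(p_v)$ and $x_v=[\tau_v]$. A passage of type $v$ contributes a factor $x_v^{\pm1}$ to \eqref{product}.

We form a directed graph whose vertices are the types. An \emph{edge of length} $d\geq1$ from $v$ to $w$ is a sequence of passages $p_0=p_v,p_1,\dots,p_d$ in which $p_{j+1}$ is a passage of $\wt f(p_j)$, the passages $p_1,\dots,p_{d-1}$ lie over $C$, and $p_d$ has type $w$. In other words, there is one such edge for each passage of type $w$ of $c^{d-1}\tau_v$. The number of edges may be infinite.

\begin{lemma}\label{entropy}
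If two closed paths based at the same vertex begin with different edges, then $f$ has positive entropy on the space of components of $K$.
\end{lemma}

\begin{proof}
For an edge $\varepsilon=(p_0,\dots,p_d)$ leaving $v$, let $Y_\varepsilon$ be the set of $x\in Q_v$ whose lift $\wt x\in\wt Q_v$ has $\wt f^j(\wt x)$ in the piece of $p_j$ for $0\leq j\leq d$. Pieces are open and closed in $\wt B$. So $Y_\varepsilon$ is compact and $Y_\varepsilon\cap K$ is open and closed in $K$. Two different edges leaving $v$ give disjoint sets: neither sequence extends the other, and where they first differ they use different passages of one crossing, hence different pieces.

We claim that every finite path $\varepsilon_1\cdots\varepsilon_m$, with lengths $d_1,\dots,d_m$, is followed by an orbit. That is, some $x\in Y_{\varepsilon_1}$ has $f^{d_1+\dots+d_{i-1}}(x)\in Y_{\varepsilon_i}$ for all $i$.

Given a passage $p$, retract the component of $\wt N$ containing its piece onto that piece, sending everything beyond a side into that side. This is possible because the sides of the piece are arcs or lines. Let $\theta_p$ be this retraction followed by $\wt f$. It sends every point outside the piece into $\wt\ell$; in particular it sends points of $\wt\ell$ into $\wt\ell$. It also sends the ends of any crossing having $p$ as a passage into the respective ends of $\wt f(p)$.

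Compose the maps $\theta_{p_0},\dots,\theta_{p_{d-1}}$ along each edge of the path. Between consecutive edges meeting at $w$, insert the deck transformation which carries the piece of $p_d$ to $\wt Q_w$. Restrict the composition $\theta$ to the first piece. By induction its image, which is connected, meets both ends of a crossing having the last passage of $\varepsilon_m$ among its passages. Hence some $\theta(\wt x)$ lies in the piece of that passage, and so outside $\wt\ell$. Then none of the retractions has moved the successive images of $\wt x$, and the projection of $\wt x$ proves the claim.

Now take two closed paths at $v$ with different first edges $\varepsilon$ and $\varepsilon'$. After repeating each of them, we may assume that they have the same total length $n$. Apply the claim to their concatenations. By compactness, every bi-infinite sequence of the symbols $Y_\varepsilon$, $Y_{\varepsilon'}$ is the $f^n$-itinerary of a point whose whole $f$-orbit lies in $N$, that is, of a point of $K$. The two symbols define disjoint open and closed subsets of the space of components of $K$. So the entropy there is at least $(\log2)/n$.
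\end{proof}

Put $G_\infty=\bigcap_{n\geq0}\Phi^n(G)$, and let $H$ be the set of $x\in G$ such that $\Phi^n(x)\in G_\infty$ for some $n$. This is a subgroup, and $x\in H$ if and only if $\Phi(x)\in H$. Our aim is to prove that $H=G$.

\begin{lemma}\label{algebra}
Let $Y\subset G$, let $E\subset H$ be finite, and let $d\geq1$. Suppose that for each $y\in Y$, either $y$ or $y^{-1}$ lies in $E\,\Phi^d(Y)\,E$. Then $Y\subset H$.
\end{lemma}

\begin{proof}
Take $n$ with $\Phi^n(E)\subset G_\infty$. If $\Phi^n(Y)\subset\Phi^j(G)$, the hypothesis gives $\Phi^n(Y)\subset G_\infty\Phi^{j+d}(G)G_\infty=\Phi^{j+d}(G)$. By induction, $\Phi^n(Y)\subset G_\infty$.
\end{proof}

\begin{lemma}\label{core}
Let $\tau$ be a crossing such that $c^k\tau$ is defined for all $k$. Suppose that $x_w\in H$ for every type $w$ which occurs among the passages of $c^k\tau$ for infinitely many $k$. Then $[c^k\tau]\in H$ for all large $k$.
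\end{lemma}

\begin{proof}
Let $\eta$ be a crossing with a passage over $C$, and with ends over the components $J$ and $J'$ of $\ell$. The ends of $c\eta$ lie over $\sigma(J)$ and $\sigma(J')$, and \eqref{product} reads
\begin{equation}\label{legs}
\Phi[\eta]=y_J^{-1}\,[c\eta]\,y_{J'}.
\end{equation}
Here $y_J$ is the word in the $x_w$ read along the geodesic from the piece over $C$ to a lift of $J$. It depends only on $J$, because the deck transformations preserve that piece.

For large $k$ the ends of $c^k\tau$ run through one or two cycles of $\sigma$. Let $\ell_1$ be their union. If $J\subset\ell_1$, the types in the word $y_J$ occur for infinitely many $k$, so $y_J\in H$.

Let $\mathcal T$ be the set of nontrivial crossings with both ends over $\ell_1$. It contains $c^k\tau$ for large $k$. Let $\wt\rho$ be the lift of $\rho$ which is a retraction. By Lemma~\ref{pockets}, $f\rho$ is a homotopy self-equivalence of both $N'$ and $\ell_1$. So its lift $\wt f\wt\rho$ permutes the components of the preimage of $N'$, and also those of the preimage of $\ell_1$. Each member of $\mathcal T$ is therefore the image under $\wt f\wt\rho$ of some $\eta\in\mathcal T$. As this image is nontrivial, the ends of $\eta$ lie beyond different sides of the piece over $C$, and the image is $c\eta$. By \eqref{legs}, Lemma~\ref{algebra} applies with $d=1$, $Y=\{[\eta]\mid\eta\in\mathcal T\}$ and $E=\{y_J^{\pm1}\mid J\subset\ell_1\}$.
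\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Iterating \eqref{product} gives the following description.
\begin{itemize}
\item[$(\ast)$] The element $\Phi^k[\tau]$ is a product, in some order, of $[c^k\tau]$, if it is defined, and of one factor $\Phi^{k-d}(x_w)^{\pm1}$ for each $d\leq k$, each type $w$ and each passage of type $w$ of $c^{d-1}\tau$.
\end{itemize}
We prove that $x_v\in H$ by induction on the number of vertices which can be reached from $v$, counting $v$ itself. Call $w$ \emph{lower} if it can be reached from $v$ but $v$ cannot be reached from $w$. By induction, $x_w\in H$ for every lower $w$.

If $v$ lies on no closed path, all the edges leaving $v$ end at lower vertices. Then $(\ast)$ and Lemma~\ref{core} give $\Phi^k(x_v)\in H$ for large $k$, and so $x_v\in H$.

Otherwise fix a closed path through $v$, and consider one of its edges, from $v'$ to $v''$ and of length $d'$. By Lemma~\ref{entropy}, every other edge leaving $v'$ ends at a lower vertex. In particular, any vertex which receives infinitely many edges from $v'$ is lower. Now $(\ast)$ and Lemma~\ref{core} give
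\[
\Phi^k(x_{v'})\in H\,\Phi^{k-d'}(x_{v''})^{\pm1}H\qquad\text{for all large }k.
\]
Let $d$ be the total length of the closed path. Going once around it, we obtain $\Phi^d(y)\in Hy^{\pm1}H$ for $y=\Phi^k(x_v)$ and $k$ large. Lemma~\ref{algebra} with $Y=\{y\}$ gives $y\in H$, and so $x_v\in H$. This completes the induction.

Applying $(\ast)$ and Lemma~\ref{core} once more, we get $[\tau]\in H$ for every crossing $\tau$. So $H=G$. As $G$ is finitely generated, $\Phi^n(G)=G_\infty$ for all large $n$. Thus $G_\infty$ is free of finite rank and $\Phi$ maps it onto itself. Free groups of finite rank are Hopfian, so $\Phi|_{G_\infty}$ is an automorphism. It is shift equivalent to $\Phi$ through $\Phi^n$ and the inclusion. The theorem follows, because pointed homotopy classes of maps between wedges of circles correspond to homomorphisms of their fundamental groups.
\end{proof}

\section{Applications}\label{sec:applications}

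In this section we first return to flows, where the index of an arbitrary isolated invariant set can be written down explicitly. We then consider continua without periodic points.

Let $K\neq M$ be an isolated invariant set of a continuous flow $(x,t)\mapsto xt$ on $M$. It has an isolating block $N$ for the flow which is a subsurface, and whose exit set $N^o$ is a finite union of arcs and circles of $\partial N$. This is \cite[Lemma~5]{B}; if $K$ is disconnected, the smoothing in its proof is carried out on each component of a subsurface neighborhood. Put $N^-=\{x\mid x(-\infty,0]\subset N\}$ and consider the initial section $S=N^-\cap\partial N$. It is known that $H^*(N,N^o)\cong\cH^*(N^-,S)$; see \cite{RoSa,Sa,BS2}. For a component $Z$ of $K$, let $S_Z$ be the set of points of $S$ whose negative limit set lies in $Z$.

The components of $K$ may be uncountably many and need not be isolated, in which case they have no Conley index. Even so, each of them contributes what Barge's formula predicts.

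\begin{theorem}\label{flows}
For every component $Z$ of $K$, the number $\beta_1(Z)$ is finite and $S_Z$ has finitely many components. Define $X(Z)$ as in Theorem~\ref{main}, with $u$ the number of components of $S_Z$ and $u_c$ the number of contractible ones. Then $X(Z)$ is a point for all but finitely many $Z$, and the Conley index of $K$ is the pointed homotopy type of $\bigvee_ZX(Z)$.
\end{theorem}

\begin{proof}
The set $K$ is isolated for the time-one map by any compact neighborhood $V$ with $V[0,1]\subset N$. So each $\beta_1(Z)$ is finite, by Theorem~\ref{finite} and Lemma~\ref{components}.

A component of $N$ which misses $N^o$ is positively invariant. It contains exactly one component of $K$, which is an attractor. Likewise, a component of $N$ whose boundary lies in $N^o$ contains exactly one component of $K$, which is a repeller. Theorem~\ref{main} applies to these components, and we discard them. By Remark~\ref{wedge}, $N/N^o$ now has the homotopy type of a wedge of some number $k$ of circles.

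Let $\Lambda$ be a component of $N^-$. The continua $\Lambda(-t)$, $t\geq0$, decrease to $\Lambda\cap K$, and their inclusions in $\Lambda$ are homotopy equivalences. Hence $Z=\Lambda\cap K$ is a component of $K$, $\cH^*(\Lambda)\cong\cH^*(Z)$ and $\Lambda\cap S=S_Z$. Write $\Lambda=\Lambda_Z$. By Lemma~\ref{components},
\[
H^q(N,N^o)\cong\textstyle\bigoplus_Z\cH^q(\Lambda_Z,S_Z).
\]
So the summands vanish for $q\neq1$, and for $q=1$ their dimensions add up to $k$. The case $q=0$ gives $S_Z\neq\emptyset$. Thus no remaining $Z$ is an attractor and, reversing time, none is a repeller.

The exact sequence of $(\Lambda_Z,S_Z)$ shows that $\cH^0(S_Z)$ is finite dimensional. So $S_Z\subset\partial N$ is a finite union of points, arcs and circles, and
\[
\dim\cH^1(\Lambda_Z,S_Z)=\chi(S_Z)-\chi(Z)=\beta_1(Z)+u_c-1.
\]
Summing over $Z$ finishes the proof.
\end{proof}

The next result removes connectedness from \cite[Theorem~19]{B}.

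\begin{corollary}\label{ring}
The Conley index of an isolated invariant set of a flow on a surface is determined by the ring $CH^*(K)=H^*(N,N^o)$.
\end{corollary}

\begin{proof}
The index is a wedge of circles and closed surfaces $\Sigma_j$, together with disjoint connected graphs $A_i$. The minimal nonzero idempotents $e_i\in CH^0(K)$ correspond to the $A_i$, and $\beta_1(A_i)=\dim e_iCH^1(K)$.

For a linear functional $\lambda$ on $CH^2(K)$, consider the form $\lambda(x\smile y)$ on $CH^1(K)$. Its radical is the sum of all the summands of $CH^1(K)$ except those $H^1(\Sigma_j)$ for which $\lambda$ is nonzero on $H^2(\Sigma_j)$. So, among the nonzero forms of this kind, those with maximal radical are exactly the intersection forms of the surfaces $\Sigma_j\neq S^2$, extended by zero. Each of these surfaces is determined by the rank of its form and by whether the form is alternating. Then $\dim CH^2(K)$ gives the number of spheres, and $\dim CH^1(K)$ gives the number of circles.
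\end{proof}

We end with a discrete counterpart of \cite[Theorem~29]{B}. The argument with Lefschetz numbers is due to Fuller \cite{Fu}.

\begin{corollary}
Let $K$ be an isolated invariant continuum of a local homeomorphism of a surface. If $K$ contains no periodic point, then $\beta_1(K)=1$, $u_c=0$, and every regular block of $K$ is an annulus or a M\"obius strip. In particular, an isolated minimal continuum is a point or has the shape of a circle.
\end{corollary}

\begin{proof}
Use the notation of the proof of Theorem~\ref{geometric}. For $n\geq1$, the only fixed point of $F_C^n$ is $*$, and the map is constant near it. By the Lefschetz--Hopf theorem, the alternating sum of the traces of $g^n$ on $H_*(N,T;\mathbb Q)$ is zero for all $n\geq1$. Since $g$ is invertible, the Cayley--Hamilton theorem extends this to $n=0$. So $\chi(N,T)=0$, that is, $\beta_1(K)+u_c=1$.

Suppose that $\beta_1(K)=0$. Then $N$ is a disk, and $g^2$ extends to an orientation preserving homeomorphism of the plane which leaves the nonseparating continuum $K$ invariant. By the Cartwright--Littlewood theorem \cite{CL}, such a homeomorphism has a fixed point in $K$, a contradiction. Hence $\beta_1(K)=1$ and $u_c=0$. A connected subsurface with $\beta_1=1$ is an annulus or a M\"obius strip.
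\end{proof}

\end{document}
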